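# SLOW POINCARÉ RECURRENCES IN A PERTURBED ANOSOV SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the analytic perturbation of an Anosov map in which Zaslavsky and Edelman observed sticky islands and a power law of Poincaré recurrences. Let $P(n)$ be the probability that the return time to a region of the stochastic sea exceeds $n$. We prove that $P(n)$ decays more slowly than any exponential whenever the central fixed point is elliptic. We prove that $P(n)\ge cn^{-3}$ for a dense set of parameters in intervals that accumulate at the loss of hyperbolicity. Finally, for a Baire generic map in an adjacent open set of smooth area-preserving maps, all moments of the return time of order greater than one are infinite. The recurrences of such a map obey no asymptotic power law.

## 1. INTRODUCTION

In an Anosov system, the probability $P(n)$ that a trajectory needs more than $n$ steps to return to a given region decays exponentially. When islands are present, simulations give $P(n)\sim n^{-\alpha}$ instead. The transition can be followed in the torus maps introduced by Lewowicz [2] and studied in [3–5]. For one such family, Zaslavsky and Edelman [1] found numerically $\alpha\approx2.3$ and suggested that this value may be universal. (Their exponent $\gamma_{\rm rec}=\alpha+1\approx3.3$ refers to the density.) Other proposed universal values are $\alpha=3$ [6] and $\alpha\approx1.57$ [7]; see also [8].

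Rigorous results are fewer. At the threshold of hyperbolicity, where there is no island yet, Eslami and Liverani [9] obtained $P(n)\asymp n^{-4}$. Power laws are also known for billiards with a sharply divided phase space [10]. For twist maps, Arnaud and Berger [11] proved that an orbit cannot approach an irrational boundary circle exponentially fast. We know of no earlier proof of a power lower bound for recurrences to the stochastic sea of an analytic map with KAM islands.

Our results can be summarized as follows.

- Exponential decay fails on the whole interval of parameters for which the origin is elliptic. This interval contains the value at which the power law was observed in [1] (Theorem 1).
- In intervals arbitrarily close to the threshold, $P(n)\ge cn^{-3}$ for a dense set of parameters, and the third moment of the return time is infinite for a residual set (Theorem 2).
- If all smooth area-preserving perturbations are allowed, the exponent 3 can be replaced by any $\alpha>1$ (Theorem 3). By Kac's lemma, no smaller exponent is possible. In particular there is no universal exponent in the sense of Baire category.

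## 2. DESCRIPTION OF THE SYSTEM

Consider the map
$$y_{n+1}=y_n+f(x_n),\qquad x_{n+1}=x_n+y_{n+1}\pmod{2\pi},$$
$$f(x)=Kx-\epsilon\psi(x),\qquad \psi(x)=\sin x\cos^2x. \tag{1}$$
We take the period $2\pi$ and an integer $K\ge1$, so that (1) is an analytic area-preserving diffeomorphism $T_\epsilon$ of the torus. It is Anosov for $0\le\epsilon<K$. The origin is elliptic when
$$0<\delta:=\epsilon-K<4,$$
which we assume from now on. The power law of [1] was found at $K=1$, $\epsilon=1.689538$.

In the coordinates $(u,v)=(x_{n-1},x_n)$,
$$T_\epsilon(u,v)=(v,\,g(v)-u),\qquad g(x)=2x+f(x).\tag{2}$$
We use the same letter for a map and its lift. Periodic, homoclinic and bounded orbits are always meant in the plane. Since (2) extends to an automorphism of $\mathbb C^2$, Ushiki's theorem [12] applies: a stable and an unstable branch of hyperbolic periodic points never coincide. Their intersections therefore have finite order.

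The function $\psi(x)/x$ has negative derivative on $(0,\pi/2)$ and is less than $1/5<K/\epsilon$ for $x\ge\pi/2$. So $f$ has exactly three zeros, $0$ and $\pm p$, with $0<p<\pi/2$, and
$$xg'(x)-g(x)>0\qquad(0<x<\pi/2).\tag{3}$$
The points $O_\pm=\pm(p,p)$ are saddles, and $p\to0$ as $\epsilon\to K$. We call *inner* their branches that start into the square $(-p,p)^2$.

A point is *escaping* if its forward orbit is unbounded. For any $p'>p$, the region $|v|\ge\max(|u|,p')$ is mapped into its interior, and $|v|$ increases there by a definite amount. The same holds for the inverse map with $u$ and $v$ interchanged. This has two consequences, which persist under small perturbations of $T_\epsilon$:

- bounded orbits lie in $(-p',p')^2$;
- escaping is an open condition on the pair (point, map).

The outer unstable branches of $O_\pm$ consist of escaping points.

For an open subset $B$ of the torus put $U(B)=\bigcup_{n\in\mathbb Z}T^nB$. Following [13], we call $B$ *essential* if $U(B)$ contains a non-contractible loop. Otherwise $B$ lies in a union of periodic open discs, that is, of islands. Thus "essential" is a precise form of "meets the stochastic sea".

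Essential discs can be arbitrarily small. Indeed, by Poincaré recurrence, the semiconjugacy to the linear map [14] is constant on every periodic disc. It is also homotopic to the identity. So every non-contractible loop contains a point all of whose neighbourhoods are essential.

Since $T$ acts hyperbolically on homology, a non-contractible loop and its image are independent, and their lifts cut the plane into uniformly bounded pieces. Hence:

**(E)** *If $B$ is essential, every connected planar set of sufficiently large diameter meets the lift of $U(B)$.*

## 3. THE ISLAND AND THE TANGENCIES AROUND IT

Let $D$ be the connected component of the origin in the set of points with bounded orbits.

**Property 1.** *The set $D$ is a closed disc bounded by an invariant Lipschitz curve $\Gamma$.*

*Proof.* We have $g(x)=(2-\delta)x+\frac76\epsilon x^3+O(x^5)$. For $\delta\ne2$ the first Birkhoff coefficient is defined, since there are no quadratic terms, and it is non-zero. The origin is then stable by Moser's theorem [15]. For $\delta=2$ the fourth iterate is tangent to the identity, and its generating function starts with a non-zero multiple of $u^4+v^4$. A strict extremum of this function implies stability [16].

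Thus $D$ is a compact invariant neighbourhood of the origin. Its complement has no bounded components, since they would consist of bounded orbits. So the complement is an invariant open annulus.

Change $g$ away from $[-p,p]$, keeping it odd, so that (3) holds for all $x>0$. For $z=(u,v)$,
$$\det\big(Tz,\;DT(z)z\big)=v\,\big(vg'(v)-g(v)\big)\ge0.$$
Equality holds only for $v=0$, where $DT(z)z=Tz$. Away from the origin, $v$ cannot vanish at two consecutive steps. Hence $T^2$ tilts every radial vector strictly, and always to the same side.

Birkhoff's theorem [17] applies to area-preserving maps of a cylinder that tilt the vertical in this way. It states that if an invariant open annulus contains a neighbourhood of one end and misses a neighbourhood of the other, then its frontier is a Lipschitz graph. In polar coordinates this gives the claim. ∎

**Property 2.** *There is an open set $I\subset(K,K+4)$, with $K$ in its closure, in which the values of $\epsilon$ with a generically unfolding quadratic homoclinic tangency of $O_+$ are dense.*

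We use Duarte's conservative version of Newhouse's theorem [18,19]. Suppose that a smooth family of area-preserving maps generically unfolds a quadratic homoclinic tangency of a saddle $O$ at the parameter $\mu=0$. Then:

**(D1)** There are open intervals accumulating at $\mu=0$ in which the parameters with such a tangency of $O$ are dense.

**(D2)** The map at $\mu=0$ lies in the closure of an open set of $C^\infty$ area-preserving maps in which the maps with a quadratic homoclinic tangency of $O$ are dense.

The construction takes place near the closure of the orbit of tangency, so it applies to our lifts.

By (D1) it suffices to find one such tangency arbitrarily close to $\epsilon=K$. We do this without estimating the splitting of separatrices. The use of secondary tangencies in Step 4 follows an idea of Takens [20], whose hypothesis on the eigenvalues excludes area-preserving maps.

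*Proof of Property 2.*

*Step 1. Passage near a saddle.* Near either saddle, Moser's normal form [21] is
$$(X,Y)\mapsto(e^{-L}X,\;e^{L}Y),\qquad L=L(E,\epsilon),\quad E=XY.\tag{4}$$
It is analytic in all variables. We take the inner branches as the positive half-axes. The function $L(0,\epsilon)$ is not constant, because it is positive and tends to $0$ as $\epsilon\to K$.

Write $f(p+x)=\kappa x+bx^2+cx^3+\cdots$. Substituting $x_n-p=A_1e^{nL}+A_2e^{-nL}+\cdots$ in the recurrence gives
$$2\cosh L=2+\kappa+A_1A_2\Big(3c-\frac{4b^2}{\kappa}+\frac{2b^2}{\kappa(\kappa+3)}\Big)+\cdots.$$
To first order, $A_1A_2$ is a non-zero multiple of $E$. As $\epsilon\to K$ we have $\kappa\to0$, $c\to7K/6$ and $b^2/\kappa\to21K/4$, so the bracket tends to $-14K$. We keep $\epsilon$ so close to $K$ that $L_E(0,\epsilon)\ne0$.

Let $\log X=a(E)$ and $\log Y=G(E)$, $E>0$, be analytic arcs ending on the positive $X$- and $Y$-axes. The $k$-th image of the first meets the second where
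$$a(E)+G(E)=\log E+kL(E).\tag{5}$$
Here $a$ and $G$ are Puiseux series, so their derivatives are $o(1/E)$. For large $k$, equation (5) therefore has a simple root $E\asymp e^{-kL(0)}$, which is a transverse intersection.

*Step 2. Heteroclinic orbits.* The potential $V=\int f$ has its minima at $\pm p$. By Aubry–Mather theory [22], applied to the periodic extension of $V|_{[-p,p]}$, there is an action-minimizing orbit from $O_+$ to $O_-$.

This orbit has no conjugate points. Near it, the two branches are therefore the graphs of $S_u'$ and $-S_s'$, where $S_u$ and $S_s$ are the actions of the half-orbits. The sum $S_u+S_s$ has a minimum, which is isolated by Ushiki's theorem. So the branches cross. By symmetry there is also a crossing from $O_-$ to $O_+$.

Applying (5) twice, we obtain for each $\epsilon$ a transverse heteroclinic orbit with itinerary $O_+\to O_-\to O_+\to O_-$. Its sequence $x_n$ changes sign at least three times. Its negative is a transverse orbit from $O_-$ to $O_+$.

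The inner unstable branch of $O_+$ thus accumulates on the outer unstable branch of $O_-$. For later use, we note that *both unstable branches of $O_+$ contain escaping points*.

*Step 3. A heteroclinic orbit that disappears.* The orbits on the inner unstable branch of $O_+$ are $x_n=\phi(t+n)$. Here $\phi$ is analytic in $(t,\epsilon)$, and $p-\phi(t)\sim e^{tL(0)}$ as $t\to-\infty$. The sequence is decreasing and concave while it is positive, so $\phi$ has a first zero $t_0$.

This zero is simple. To see this, put $x_n=\phi(t_0+n)$, $j_n=\phi'(t_0+n)$ and $w_n=j_{n+1}x_n-j_nx_{n+1}$. Then
$$w_n-w_{n-1}=j_n\big(x_ng'(x_n)-g(x_n)\big).$$
As $n\to-\infty$ we have $j_n<0$ and $w_n\to0$. By (3) and induction, $w_n<0$ and $j_{n+1}<0$ for all $n\le-1$. Hence $t_0$ is analytic in $\epsilon$, and we shift it to $0$.

By symmetry, the heteroclinic orbits from $O_+$ to $O_-$ correspond to the pairs $(t,r)$ for which $x_n=\phi(t+n)=-\phi(r-n)$ for all $n$. They have three properties.

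1. The number of sign changes is locally constant in $(t,r,\epsilon)$, since $x_n=0$ forces $x_{n-1}=-x_{n+1}\neq0$.
2. If $t$ or $r$ is an integer, the orbit is odd about its first zero and has only one sign change.
3. If $(t,r)$ stays bounded and $\epsilon$ is close enough to $K$, there is only one sign change.

To prove the third, note that $x_n>0$ for $n<-t$ and $x_n<0$ for $n>r$. So a block of $l$ terms between two sign changes has bounded length. Since $f(x)/x\ge-\delta$, Sturm comparison gives $\delta\ge2-2\cos\frac{\pi}{l+1}$.

Fix $\epsilon_1>K$ and a transverse orbit with $\nu\ge3$ sign changes. Let $\Pi$ be the unit square with integer vertices that contains its pair $(t,r)$. Let $\mathcal H$ be the set of heteroclinic triples in $\Pi\times(K,\epsilon_1]$ with $\nu$ sign changes. By 1–3, this set is compact, avoids $\partial\Pi$, and contains all nearby heteroclinic triples with $\epsilon\le\epsilon_1$.

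Call a heteroclinic point *positive* if arbitrarily short unstable arcs around it contain points on the side $E>0$ of the stable branch. Let $\epsilon_*$ be the infimum of $\epsilon$ over the positive points of $\mathcal H$. Then $K<\epsilon_*<\epsilon_1$.

Take a limit of positive points at $\epsilon_*$. It is not a crossing, since a crossing would persist below $\epsilon_*$. In the chart (4) at $O_-$, the unstable curve is therefore a graph
$$E=F(s,\mu),\qquad s=\log X-\text{const},\qquad \mu=\epsilon-\epsilon_*,$$
where $F(\cdot,0)$ has a zero of even order at $s=0$. We restrict $s$ to a small closed interval around $0$.

If $F(\cdot,0)\le0$, then $\max_sF>0$ for a sequence $\mu\to0$. If $F(\cdot,0)\ge0$, then $\min_sF>0$ for small $\mu<0$, because there are no positive points for those $\mu$. In both cases the extremal value is a subanalytic function of $\mu$ [23]. After a possible change of the sign of $\mu$, it is bounded below by a power of $\mu$ for all small $\mu>0$.

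*Step 4. Non-degenerate tangencies.* By Step 2, an arc of $W^s(O_+)$ crosses the positive $Y$-axis transversally. By (5), its $k$-th preimage is an exponentially small positive graph $E=E_k(s,\mu)$.

The extremal value of $F-E_k$ is negative at $\mu=0$. It is positive at $\mu=e^{-\beta k}$ if $\beta>0$ is small and $k$ is large. So $O_+$ has homoclinic tangencies at points $(s_k,\mu_k)\to(0,0)$ with
$$0<\mu_k<e^{-\beta k}.\tag{6}$$
At these points $\Phi_k=\partial_s\Phi_k=0$, where
$$\Phi_k=A+k\ell,\qquad A=\log F-s-G(F,\mu),\qquad \ell=L(F,\mu),$$
and $G$ is analytic. It remains to show that $\partial_\mu\Phi_k\ne0$ and $\partial_s^2\Phi_k\neq0$ there when $k$ is large.

Suppose that $\partial_\mu\Phi_k=0$ for infinitely many $k$. The corresponding points are zeros of
$$A_s\ell_\mu-A_\mu\ell_s=L_\mu(F,\mu)\,F_s/F+\text{an analytic function}.$$
This function is not identically zero, since for small $\mu\ne0$ it has poles at the complex zeros of $F(\cdot,\mu)$. So infinitely many of the points lie on one analytic arc issuing from the origin. Let $\sigma$ be its parameter. Along the arc, $dA/d\sigma\asymp1/\sigma$, while $d\ell/d\sigma$ is bounded. The equation $dA+k\,d\ell=0$ then forces $k$ to exceed a negative power of $\mu_k$. This contradicts (6).

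Next consider the pairs $(\mu,\varkappa)$, with $\varkappa$ real, such that
$$A_s+\varkappa\ell_s=A_{ss}+\varkappa\ell_{ss}=0$$
at some $s$ with $F>0$. At such a point $\ell_s=L_EF_s\ne0$, because $F_s=0$ would give $A_s=-1$. So $\varkappa$ is a critical value of $s\mapsto-A_s/\ell_s$. The set of these pairs is globally subanalytic, and by Sard's theorem it has finite fibres over $\mu$. For small $\mu>0$ it is a finite union of graphs $\varkappa(\mu)$, each bounded or growing like a negative power of $\mu$ [23]. By (6) it contains only finitely many of the pairs $(\mu_k,k)$. ∎

## 4. STICKINESS OF THE ISLAND BORDER

Let $\tau$ be the first return time to $B$, and let $\operatorname{mes}$ denote area. Put
$$P_B(n)=\frac{\operatorname{mes}\{z\in B:\tau(z)>n\}}{\operatorname{mes}B},\qquad \langle\tau^q\rangle_B=\frac1{\operatorname{mes}B}\int_B\tau^q .$$
By Kac's lemma [24], $\langle\tau\rangle_B=\sum_{n\ge0}P_B(n)<\infty$.

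Suppose that $W\subset B$ and that $T^{-j}W$ misses $B$ for $N\le j\le n$. Then
$$P_B(n-N)\ge\frac{\operatorname{mes}W}{N\operatorname{mes}B}.\tag{7}$$
Indeed, for $z\in W$ take the largest $j<N$ with $T^{-j}z\in B$. The backward return time of that point exceeds $n-N$, and the backward and forward return times have the same distribution.

**Theorem 1.** *Let $K<\epsilon<K+4$. For every essential $B$ whose closure is disjoint from $D$,*
$$\lim_{n\to\infty}\frac1n\log P_B(n)=0 .$$

*Proof.* The complement of the lift of $U(B)$ is closed and invariant. Its component containing $D$ is invariant and, by (E), bounded. So this component equals $D$. Consequently, for each small $\eta>0$ the lift of $U(B)$ contains a Jordan curve that surrounds $D$ within distance $\eta$. Let $\Omega$ be the open disc that it bounds.

We use a classical argument of Birkhoff. Let $\Omega_n$ be the component of $\bigcap_{j=0}^nT^j\Omega$ containing $D$. If $\overline\Omega_n$ missed $\partial\Omega$, we would have $\Omega_n=T\Omega_{n-1}$. By equality of areas $\Omega_n$ would be dense in $\Omega_{n-1}$, so $\overline\Omega_{n-1}$ would miss $\partial\Omega$ too. Descending to $n=0$ gives a contradiction. So some $z\in\partial\Omega$ has its whole backward orbit within $\eta$ of $\Gamma$. A forward iterate of $z$ lies in $B$.

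Put $F=T^{-1}$ if the rotation number of $\Gamma$ is irrational, and $F=T^{-q}$ if it has denominator $q$. Let $Z$ be the set of hyperbolic fixed points of $F$ on $\Gamma$. It is finite by analyticity.

By [11], an ergodic hyperbolic measure of a smooth surface diffeomorphism that is carried by an invariant Jordan curve is periodic. So all ergodic measures on $\Gamma\setminus Z$ have zero exponents.

Let $\Lambda=\log\max\|DF\|$, and fix $\theta>0$ and a neighbourhood $\mathcal V_0$ of $Z$. The semi-uniform subadditive ergodic theorem [25] and continuity give
$$\log\|DF^n(w)\|\le C+\theta n+\Lambda\,\#\{0\le j<n:F^jw\in\mathcal V_0\}\tag{8}$$
for all orbit segments in some neighbourhood of $\Gamma$. We take $\eta$ much smaller than the width of this neighbourhood.

If $Z$ is empty, the disc of radius $ce^{-\theta n}$ around $z$ stays near $\Gamma$ for $n$ steps. By (7), $P_B(n)\ge c'e^{-2\theta n}$. Since $\theta$ is arbitrary, the theorem follows in this case.

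Now let $Z\neq\emptyset$. Surround its points by small boxes adapted to the invariant manifolds. Let $\mathcal V$ be their union, and take $\mathcal V_0$ well inside $\mathcal V$.

The two arcs of $\Gamma$ that join a point of $Z$ to the neighbouring fixed points are branches of that saddle. By Ushiki's theorem their other ends are not hyperbolic. So the derivative grows subexponentially along any unstable branch contained in $\Gamma$. A point that leaves $\mathcal V$ at distance $d$ from such a branch follows it for a time $t(d)$, with
$$t(d)/\log(1/d)\to\infty\qquad(d\to0).\tag{9}$$

Suppose first that $F^nz$ does not converge to a point of $Z$. This orbit can enter and leave $\mathcal V$ only along branches contained in $\Gamma$. After a visit of length $l$, it leaves with $d\le C\min(\eta,e^{-cl})$. For small $\eta$, the next visit is then at least $l/\theta$ steps later, by (9). So if a visit begins at time $n$, at most $\theta n$ earlier steps were spent in $\mathcal V$.

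By (8), $DF^n$ then has norm $e^{O(\theta n)}$ on a disc of radius $e^{-O(\theta n)}$ around $z$. Its inverse has the same norm. Hence $F^nz$ is at distance at least $e^{-O(\theta n)}$ from $\Gamma$, and the new visit lasts $O(\theta n)$ steps. The right side of (8) is thus $O(\theta n)$ for all large $n$, with a constant independent of $\theta$. We conclude as before.

Suppose finally that $F^nz$ converges to a point of $Z$. Then one stable branch of that point is not in $\Gamma$, so one of its unstable branches is. Take the points near $z$ at distance about $e^{-\theta n}$ from the stable branch, on the side of that unstable branch. They fill an area of at least $ce^{-2\theta n}$, and they leave $\mathcal V$ with $d\le e^{-c\theta n}$. By (9) they stay near $\Gamma$ for $n$ steps when $n$ is large, and (7) applies again. ∎

## 5. RESONANT QUASI-TRAPS

Fix a square $Q=(-\rho,\rho)^2$, where $0<\rho<\pi/2$ may be arbitrarily small. Reduce the set $I$ of Property 2 so that $p<\rho$ and $\delta<1$ on it. Call $B$ *admissible* if it is essential and disjoint from $Q$.

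**Theorem 2.** *(a) For a dense set of $\epsilon\in I$, every admissible $B$ satisfies $P_B(n)\ge c\,n^{-3}$ for all $n\ge1$, with $c=c(\epsilon,B)>0$.*

*(b) For a residual set of $\epsilon\in I$, every admissible $B$ has $\langle\tau^3\rangle_B=\infty$.*

Taking for $B$ the exterior of $Q$, we see that a moment of the trapping time in $Q$ diverges. This is the defining property of a quasi-trap in [1].

The proof consists of four lemmas. Say that $T$ has an *$\alpha$-trap*, $\alpha>1$, if for each admissible $B$ there are $N$, $c>0$ and sets $W_n\subset B$ with
$$\operatorname{mes}W_n\ge cn^{-\alpha},\qquad T^{-j}W_n\subset Q\quad(N\le j\le n).$$
By (7), this implies $P_B(n)\ge c'n^{-\alpha}$.

**Lemma 1.** *Suppose that maps with an $\alpha$-trap are dense in $I$, or in an open set of $C^\infty$ area-preserving maps. Then on a residual subset $\langle\tau^\alpha\rangle_B=\infty$ for all admissible $B$.*

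*Proof.* Put
$$\sigma(z)=\sup\{n\ge0:T^{-j}z\in Q\ \text{ for }0\le j<n\},\qquad \mathcal M(B,T)=\int_{U(B)}\sigma^{\alpha-1}.$$
Up to a null set, $U(B)$ is the tower $\{T^jz:z\in B,\ 0\le j<\tau(z)\}$. Since $\sigma(T^jz)\le j$, we have $\mathcal M\le\int_B\tau^\alpha$.

If there is an $\alpha$-trap, the sets $T^{-j}W_{2n}$, $N\le j\le n$, lie in $U(B)\cap\{\sigma\ge n\}$ and overlap at most $N$-fold. That set therefore has area at least $c'n^{1-\alpha}$ for large $n$, and $\mathcal M=\infty$.

By Fatou's lemma, $\mathcal M$ is lower semicontinuous in $T$. Being essential is an open condition on $T$. So for a fixed $B$, the maps for which $B$ is admissible and $\mathcal M<\infty$ form a meagre set.

Remove these sets for all finite unions of rational discs. Every admissible $B$ contains an admissible union of this kind, and $\mathcal M$ increases with $B$. ∎

Call a periodic point *$m$-resonant*, $m\ge3$, if an iterate $F$ that fixes it has the form
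$$F(z)=z+\bar z^{\,m-1}+O(|z|^m)\tag{10}$$
in a smooth local complex coordinate. Write $z=re^{i\vartheta}$, and consider the cusp
$$\Sigma=\{r\le r_0,\ |\vartheta|\le Mr\},$$
with $M$ large and $r_0$ small. On $\Sigma$,
$$r'=r+r^{m-1}+O(r^m),\qquad|\vartheta'|\le(1-2r^{m-2})|\vartheta|+Cr^{m-1},$$
where $C$ does not depend on $M$. So orbits leave $\Sigma$ only through $r=r_0$.

A *whisker* is a continuum in $\Sigma$ that contains $0$, is not a point, and has all its backward $F$-iterates in $\Sigma$. It is *full* if it reaches $r=r_0$.

Full whiskers exist: iterate the segment $[0,r_0]$, cut each image where it first reaches $r=r_0$, and take a Hausdorff limit. If maps of the form (10) converge smoothly, every Hausdorff limit of their full whiskers is a full whisker of the limit map.

**Lemma 2.** *If an $m$-resonant orbit lies in $Q$ and one of its whiskers contains an escaping point, then $T$ has an $\alpha$-trap with $\alpha=m/(m-2)$.*

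*Proof.* For $z\neq0$ on the whisker put $r_j=|F^{-j}z|$. Then
$$r_j^{2-m}=r_{j-1}^{2-m}+(m-2)+O(r_j).$$
Uniformly in $z$, this gives
$$r_j^{m-2}\le\frac1{(m-2)j}+Cj^{-1-1/m}.\tag{11}$$

Let $e_j$ be the distance from $F^{-j}z$ to the corresponding iterate of a nearby point. By (10),
$$\|DF^{-1}(\zeta)\|\le1+(m-1)|\zeta|^{m-2}+C|\zeta|^{m-1}.$$
As long as $1\le j\le n$ and $e_j\le(j/n)^\alpha j^{-1/(m-2)}$, it follows that
$$e_{j+1}\le e_j\Big(1+\frac{m-1}{(m-2)j}+Cj^{-1-1/m}+\frac Cj\Big(\frac jn\Big)^{\alpha}\Big).$$
The last two terms have bounded sums over $j\le n$. Hence $e_j\le Ce_0\,j^{(m-1)/(m-2)}$. This reproduces the assumption on $e_j$ if $e_0\le cn^{-\alpha}$. So the $cn^{-\alpha}$-neighbourhood of the whisker follows it towards the periodic orbit for $n$ steps.

The forward iterates of the whisker have unbounded diameter. By (E), one of its iterates meets a lift of $B$, and so contains a non-trivial continuum inside that lift. Let $W_n$ be the $c'n^{-\alpha}$-neighbourhood of this continuum, with $c'$ small. Its area is at least $c''n^{-\alpha}$, and it has the required backward iterates. ∎

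We next find an escaping whisker in Hénon's quadratic map at the $1:3$ resonance. The local instability of this point is classical [15], but we need a global statement.

**Lemma 3.** *For the recurrence*
$$u_{n+1}+u_n+u_{n-1}=u_n^2,\tag{12}$$
*the origin is 3-resonant, and every whisker contains a point with $u_n\to+\infty$.*

*Proof.* Put $(a,b)=(u_0,u_1)$. The third iterate is $(a,b)\mapsto(x,b')$, where
$$h=-u_2=a+b-b^2,\qquad d=h^2-b,$$
$$x=h+d=a+h^2-b^2,\qquad b'=x^2-d.$$
Its quadratic part is $(a^2+2ab,\,-2ab-b^2)$. This is (10) for $z=a+e^{i\pi/3}b$.

On a whisker the ratio $\beta=b/a^2$ is bounded, and
$$\beta'-\tfrac12=(1-4a)(\beta-\tfrac12)+O(a^2).$$
The sum of the values of $a$ along a backward orbit diverges, so $\beta=\frac12+O(a)$. A high backward iterate of the whisker therefore lies in
$$\mathcal R=\{0\le a\le1,\ \ 0\le b\le\tfrac34a^2\}.$$

On $\mathcal R$ we have $h\ge a$, $x\ge a+\frac7{16}a^2$ and $0\le d\le x^2$. We claim that the image of a point of $\mathcal R$ is in $\mathcal R$ whenever $x\le1$. In that case $a<0.76$, so $b^2\le h^2/3$. Suppose that $b'>\frac34x^2$, that is, $d<x^2/4$. Then $h>x(1-x/4)\ge\frac34x$, and hence
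$$a\le x-\tfrac23h^2\le x-\tfrac38x^2.$$
It follows that
$$b=h^2-d>x^2\Big(\frac34-\frac x2+\frac{x^2}{16}\Big)\ge\frac34x^2\Big(1-\frac{3x}8\Big)^2\ge\frac34a^2,$$
a contradiction. This proves the claim.

By connectedness, some iterate of the whisker contains a point with $a=1$ and $0\le b\le\frac34$. For this point,
$$u_3=h^2+h-b,\qquad u_4-u_3=u_3(u_3-2)+h.$$
If $b\le\frac23$, then $h\ge1$ and $u_3\ge2$. If $b\ge\frac23$, then $h\ge\frac{19}{16}$ and $u_3\ge1.847$. In both cases $u_4-u_3\ge0.9$ and $u_4\ge2.75$.

Now write (12) as
$$u_{n+1}-u_n=u_n-u_{n-1}+u_n(u_n-3).$$
We obtain in turn $u_5-u_4\ge0.21$, $u_5\ge2.96$, $u_6-u_5\ge0.09$ and $u_6>3$. From then on the increments increase. ∎

**Lemma 4.** *Let a smooth family of area-preserving maps close to $T_\epsilon$ generically unfold a quadratic homoclinic tangency of $O_+$ at $\mu=0$. Then for a sequence $\mu_k\to0$ there is a 3-resonant point, every full whisker of which contains an escaping point.*

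*Proof.* We use the standard rescaling to Hénon's map [26], with error bounds that hold on a domain of fixed size. The form (4) is also available for smooth families [27].

Let an iterate carry the tangency point $(0,Y_0)$ to $(X_0,0)$. Put $\eta=Y-Y_0$. With a suitable choice of the parameter and of $X_0(\mu)$, $Y_0(\mu)$, this iterate is
$$\bar X=X_0+aX+b\eta+O(X^2+\eta^2),$$
$$\bar Y=\mu+cX+d\eta^2+eX\eta+hX^2+O(|X|^3+|\eta|^3),$$
where $bc=-1$ and $d\ne0$.

After $k$ further steps, $X'=\sigma\bar X$ and $\bar Y=\sigma Y'$, where $\sigma=\exp(-kL(\sigma\bar XY'))$. Thus $\sigma$ is a function of $\bar XY'$. Its value $s$ at $X_0Y_0$ is exponentially small in $k$, and its derivatives are $O(ks^2)$. Set
$$X=s(X_0+\xi),\qquad \mu=s(Y_0-cX_0)+s^2(\nu-hX_0^2),\qquad\omega=s+|\xi|+|\eta|.$$
The return map becomes
$$\begin{aligned}\xi'&=aX_0s+b\eta+O(\omega^2)+O(ks)(\omega+|\eta'|),\\ \eta'&=s\nu+c\xi+eX_0\eta+d\eta^2/s+O(\omega^3/s)+O(ks)(\omega+|\eta'|).\end{aligned}\tag{13}$$

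In the variables $(\xi,\eta)/s$, this map converges with all derivatives on compact sets. Up to an affine change of variables, the limit is (12) with a free constant added to the right side. As this constant passes through zero, the trace at the fixed point crosses $-1$.

For large $k$ we can therefore choose $\nu$ so that the trace for (13) is exactly $-1$. The quadratic part of the third iterate then commutes with a rotation by $2\pi/3$, so it is a multiple of $\bar z^2$. The fixed point is thus 3-resonant, in a coordinate that converges to that of Lemma 3.

Fix $R$ large and $\rho_1$ small, and put
$$\mathcal D=\{|\eta|\le\rho_1,\ \ |\xi|\le(2|b|+2)\max(Rs,|\eta|)\}.$$
For large $k$, formula (13) shows that a point of $\mathcal D$ returns to $\mathcal D$ as long as $|\eta'|\le\rho_1$. It also shows that $|\eta'|\ge2|\eta|$ when $|\eta|\ge Rs$.

By Lemma 3 and compactness in the Hausdorff metric, for large $k$ every full whisker has an iterate that reaches $|\eta|>Rs$. A later iterate then contains a continuum in $\mathcal D$ that joins the fixed point to $|\eta|=\rho_1$. This continuum runs within $O(s)$ of one half of the segment $\{X=0,\ |\eta|<\rho_1\}$.

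At $\mu=0$, each half of this segment is mapped to an arc that ends on the stable axis without lying in it. Its iterates accumulate on a whole unstable branch of $O_+$. Both branches contain escaping points, by Step 2 of Section 3 and openness. So each half contains an escaping point. By openness again, so does the continuum when $k$ is large. ∎

*Proof of Theorem 2.* Periodic orbits are bounded, so they lie in $Q$. By Property 2 and Lemmas 4 and 2, the values of $\epsilon$ with a 3-trap are dense in $I$. This gives (a), and Lemma 1 gives (b). ∎

## 6. ABSENCE OF A UNIVERSAL EXPONENT

**Theorem 3.** *There is an open set $\mathcal N$ of $C^\infty$ area-preserving diffeomorphisms of the torus, each with an elliptic island in $Q$, whose closure contains $T_K$ and all $T_\epsilon$ with $\epsilon\in I$. It has the following properties.*

*(a) For every $\alpha>1$ there is a dense set of maps in $\mathcal N$ for which every admissible $B$ satisfies $P_B(n)\ge c\,n^{-\alpha}$, with $c=c(T,B)>0$.*

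*(b) For a residual set of maps in $\mathcal N$, every admissible $B$ has $\langle\tau^q\rangle_B=\infty$ for all $q>1$.*

For the maps in (b), the relation $P_B(n)\asymp n^{-\alpha}$ fails for every $\alpha$. Kac's lemma excludes $\alpha\le1$, and $\alpha>1$ would make the moments of order $q<\alpha$ finite.

*Proof.* For each tangency parameter $\epsilon\in I$, intersect the open set given by (D2) with a small neighbourhood of $T_\epsilon$. Choose this neighbourhood so that bounded orbits lie in $Q$, Lemma 4 applies, and the central island persists by Moser's theorem. Let $\mathcal N$ be the union of these sets.

The maps described in Lemma 4 are dense in $\mathcal N$. Fix an odd $m\ge5$. We show that an arbitrarily small perturbation of such a map has an $m$-resonant point with an escaping point on a whisker. Since $m/(m-2)\to1$, Lemmas 2 and 1 then prove the theorem.

Steps 1 and 2 use perturbation ideas from [28,29]. The additional task here is to keep the new orbit connected to the sea.

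*Step 1. An integrable triangle.* Let $G$ be the first return map at the 3-resonant point. Up to a flat remainder, its Birkhoff normal form is $\mathsf R\circ\varphi^1_H$. Here $\mathsf R$ is a rotation by $\pm2\pi/3$, and $\varphi_H^t$ is the flow of an $\mathsf R$-invariant Hamiltonian
$$H=c\operatorname{Im}z^3+O(|z|^4),\qquad c\neq0.$$

Cutting off the remainder in the generating function is a $C^\infty$-small perturbation, and it makes this form exact in a small disc. Full whiskers still contain escaping points, by Hausdorff compactness and openness. So the outgoing separatrices of $H$, which $G$ permutes, contain escaping points.

Next add a small multiple of $|z|^2$ to $H$ near the origin. This creates three saddles of equal energy, permuted by $\mathsf R$. They are joined by a triangle of separatrices, as one sees by rescaling to $|z|^2+c\operatorname{Im}z^3$, whose saddle level consists of three lines. Their outer outgoing separatrices are close to the previous ones, and so contain escaping points. We now fix this map.

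*Step 2. A return map with an arbitrary kick.* Take a flow box $|t|<1/4$ on one side of the triangle, with time–energy coordinates $(t,E)$ and with $E>0$ inside the triangle. The flow carries $\{t=0\}$ to its next rotated copy in the time
$$\Theta(E)=-a(E)\log E+b(E),$$
where $a$ and $b$ are smooth and $a(0)>0$.

For $k$ in the appropriate class modulo 3, the first return to the box is
$$G^k(t,E)=(t+k-\Theta(E),\,E).$$
Define $E_k$ by $\Theta(E_k)=k$, so that $E_k\to0$, and put $E=E_kw$.

Let $S$ be a smooth function supported in $|t|<1/4$. Precede the map by the kick $E\mapsto E+E_kS'(t)$, localized by a fixed cut-off in $E$ in its Hamiltonian. As $k\to\infty$, this perturbation tends to zero in $C^\infty$, provided that $S$ stays bounded in $C^\infty$. The return map becomes
$$w'=w+S'(t),\qquad t'=t+\theta_k(w').\tag{14}$$
Here $\theta_k(1)=0$, and $\theta_k(w)\to a(0)\log w$ smoothly on compact subsets of $w>0$.

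*Step 3. The resonance.* Choose $S'(0)=0$, and choose $S''(0)$ so that the fixed point $(0,1)$ of (14) has multipliers $e^{\pm2\pi i/m}$. In a suitable linear coordinate, $t$ is a non-zero multiple of $z+\bar z$.

In degrees 3 to $m$, the resonant terms of the Hamiltonian normal form are $|z|^{2j}$, $z^m$ and $\bar z^m$. Adding a multiple of $t^l$ to $S$ leaves the degrees below $l$ unchanged. In degree $l$ it adds a multiple of the resonant part of $(z+\bar z)^l$. This part is $\binom{2j}{j}|z|^{2j}$ for $l=2j<m$, and it is $z^m+\bar z^m$ for $l=m$.

We can therefore remove the terms $|z|^{2j}$ one after another, and give $z^m$ a non-zero coefficient. The $m$-th iterate of (14) then has the form (10), after a linear change of $z$. All these choices can be made to converge as $k\to\infty$.

*Step 4. The escaping point.* For each $k$, take a point with $r=r_0$ on a full whisker. Let $t_j^{(k)}$, $j\le0$, be the $t$-coordinates of its backward orbit under (14). By (11), they tend to zero uniformly in $k$.

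Pass to a subsequence of $k$ along which these orbits converge, with $t_j^{(k)}\to t_j$. The $t_j$ do not all vanish, since otherwise the limit orbit would be the fixed point. Let $i$ be the earliest index at which $|t_j|$ is maximal. A small interval $J$ around $t_i$ then stays away from $0$ and, for large $k$, from all $t^{(k)}_j$ with $j<i$.

By changing $S$ inside $J$, we can send the $i$-th point to any prescribed value $w'\in[-C,-1]$. For fixed $C$, the change is bounded in $C^\infty$ uniformly in $k$. The point is now outside the triangle. It passes the next saddle and follows an outer outgoing separatrix at distance $O(E_k)$.

As $w'$ runs over $[-C,-1]$, the passage time varies continuously by $a(0)\log C+o(1)$. Fix $C$ so that this exceeds 3, which is the flow time of $G^3$. Then for large $k$ some value of $w'$ brings an iterate into the open set of escaping points found in Step 1.

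The change of $S$ affects neither the earlier part of this orbit nor a high backward iterate of the whisker. That iterate is therefore a whisker of the new map, and it contains an escaping point. ∎

## 7. CONCLUSIONS

The loss of exponential recurrences observed in [1] takes place for every integer $K\ge1$ and every $\epsilon\in(K,K+4)$. Arbitrarily close to the threshold there are intervals in which power lower bounds hold densely and quasi-traps are generic. For generic maps in $\mathcal N$, Kac's lemma is the only restriction on the moments of the return time. None of the proofs requires the stochastic sea to be ergodic or to have positive metric entropy.

All our estimates are lower bounds. At $K=1$, $\epsilon=1.689538$ we prove slower than exponential decay, but not a power law. The power tails of Theorems 2 and 3 come from resonant orbits in the layer around the island, and we do not determine the rate produced by the border $\Gamma$ itself. Genericity is meant in the sense of Baire, so Theorem 3 does not exclude a common exponent for almost every parameter, for ensemble averages, or on the finite time scales accessible to simulation.

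## REFERENCES

1. G.M. Zaslavsky, M. Edelman, Stickiness of trajectories in a perturbed Anosov system, arXiv:nlin/0511027.
2. J. Lewowicz, Lyapunov functions and topological stability, J. Differential Equations 38 (1980).
3. F. Przytycki, Examples of conservative diffeomorphisms of the two-dimensional torus with coexistence of elliptic and stochastic behaviour, Ergodic Theory Dynam. Systems 2 (1982).
4. C. Liverani, Birth of an elliptic island in a chaotic sea, Math. Phys. Electron. J. 10 (2004).
5. L.M. Lerman, J.D. Meiss, Mixed dynamics in a parabolic standard map, arXiv:1504.01197.
6. B.V. Chirikov, D.L. Shepelyansky, Phys. Rev. Lett. 82 (1999) 528.
7. G. Cristadoro, R. Ketzmerick, Phys. Rev. Lett. 100 (2008) 184101.
8. O. Alus, S. Fishman, J.D. Meiss, Universal exponent for transport in mixed Hamiltonian dynamics, arXiv:1706.02519.
9. P. Eslami, C. Liverani, Mixing rates for symplectic almost Anosov maps, arXiv:2003.07551.
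10. C.P. Dettmann, How sticky is the chaos/order boundary?, arXiv:1603.00667.
11. M.-C. Arnaud, P. Berger, The non-hyperbolicity of irrational invariant curves for twist maps and all that follows, arXiv:1411.7072.
12. S. Ushiki, Sur les liaisons-cols des systèmes dynamiques analytiques, C. R. Acad. Sci. Paris 291 (1980).
13. A. Koropecki, F.A. Tal, Strictly toral dynamics, Invent. Math. 196 (2014).
14. J. Franks, Anosov diffeomorphisms, Proc. Sympos. Pure Math. 14 (1970).
15. C.L. Siegel, J.K. Moser, *Lectures on Celestial Mechanics*, Springer, 1971.
16. C. Simó, Stability of degenerate fixed points of analytic area preserving mappings, Astérisque 98–99 (1982).
17. J.N. Mather, Non-existence of invariant circles, Ergodic Theory Dynam. Systems 4 (1984).
18. P. Duarte, Abundance of elliptic isles at conservative bifurcations, Dynam. Stability Systems 14 (1999).
19. P. Duarte, Elliptic isles in families of area-preserving maps, Ergodic Theory Dynam. Systems 28 (2008).
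20. F. Takens, Abundance of generic homoclinic tangencies in real-analytic families of diffeomorphisms, Bol. Soc. Brasil. Mat. 22 (1992).
21. J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, Comm. Pure Appl. Math. 9 (1956).
22. V. Bangert, Mather sets for twist maps and geodesics on tori, Dynamics Reported 1 (1988).
23. L. van den Dries, C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996).
24. M. Kac, On the notion of recurrence in discrete stochastic processes, Bull. Amer. Math. Soc. 53 (1947).
25. R. Sturman, J. Stark, Semi-uniform ergodic theorems and applications to forced systems, Nonlinearity 13 (2000).
26. L. Mora, N. Romero, Persistence of homoclinic tangencies for area-preserving maps, Ann. Fac. Sci. Toulouse 6 (1997) 711.
27. A. Banyaga, R. de la Llave, C.E. Wayne, Cohomology equations near hyperbolic points and geometric versions of Sternberg linearization theorem, J. Geom. Anal. 6 (1996).
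28. S. Gonchenko, D. Turaev, L. Shilnikov, Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps, Nonlinearity 20 (2007).
29. V. Gelfreich, D. Turaev, Universal dynamics in a neighborhood of a generic elliptic periodic point, Regul. Chaotic Dyn. 15 (2010).
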